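\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\omnc}{\textsc{OddMultiwayNodeCut}}
\newcommand{\omec}{\textsc{OddMultiwayEdgeCut}}
\newcommand{\opeb}{$\{s,t\}$-\textsc{OddPathEdgeBlocker}}
\newcommand{\mc}{\textsc{Multicut}}
\newcommand{\omc}{\textsc{OddMulticut}}
\newcommand{\lpb}{\textsc{LabeledPathBlocker}}
\newcommand{\cpb}{\textsc{CoverPathBlocker}}
\newcommand{\problem}[3]{\medskip\noindent\fbox{\begin{minipage}{.97\linewidth}
#1\\ \emph{Input:} #2\\ \emph{Task:} #3\end{minipage}}\medskip}

\title{Odd Multiway Cut and Multicut in Directed Acyclic Graphs\\ without Shadow Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

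\begin{document}
\maketitle

\begin{abstract}
The odd multiway cut problem asks for at most $k$ non-terminal nodes (or edges) that meet every odd-length path between terminals. Chandrasekaran, Mnich and Mozaffari solved it in directed acyclic graphs (DAGs) in time $2^{O(k^2)}n^{O(1)}$, and asked for a running time that is single-exponential in $k$ and linear in the input size. We give a deterministic $O(4^kk^2(n+m))$-time algorithm, which also handles edge labels from an arbitrary group. Its dependence on $k$ is optimal, up to the base, under the Exponential-Time Hypothesis. We then solve multicut and odd multicut with $p$ terminal pairs in DAGs in time $(2pk)^{O(pk)}(n+m)$. This improves the known bounds for multicut and shows that odd multicut in DAGs is fixed-parameter tractable in $k+p$. Finally, we prove that the known factor $2$ for odd multiway edge cut in undirected graphs is optimal under the Unique Games Conjecture, even for two terminals.
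\end{abstract}

\section{Introduction}

A minimum cut between two nodes can be found by a flow computation, but most cut problems with several terminals, or with a condition on the paths to be cut, are NP-hard. We study such problems with a parity condition. An instance of \omnc{} consists of a graph, a set $T$ of terminals and an integer $k$. We must delete at most $k$ non-terminal nodes so that no path with an odd number of edges joins two terminals. In \omec{} we delete edges instead, and the undirected case with two terminals is called \opeb. In \mc{} we are given pairs $(s_1,t_1),\dots,(s_p,t_p)$ and must destroy all paths from $s_i$ to $t_i$ for every $i$. In \omc{} only the odd ones must be destroyed.

In general digraphs it is NP-complete even to detect an odd path between two given nodes~\cite{LP84}. The natural directed setting for these parity problems is therefore that of directed acyclic graphs (DAGs). Chandrasekaran, Mnich and Mozaffari~\cite{CMM} showed that \omnc{} in DAGs can be solved in time $2^{O(k^2)}n^{O(1)}$. They closed with three questions.
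\begin{enumerate}[(1)]
\item What is the best approximation factor for \omec{} in undirected graphs? They placed it between $6/5$ and $2$, assuming the Unique Games Conjecture.
\item Can \omnc{} in DAGs be solved in time single-exponential in $k$ and linear in the size of the graph?
\item Is \omc{} fixed-parameter tractable?
\end{enumerate}

The obstacle in the second question is \emph{shadow removal}~\cite{MR14,CHM13}. This technique guesses a set of nodes that avoids an unknown solution and contains everything the solution cuts off from the terminals. It is used in the known algorithms for \omnc{} in DAGs, \mc{} in DAGs and \textsc{Directed Multiway Cut}. Its fastest published version for digraphs takes time $k^{O(k)}n^{O(1)}$~\cite{Chu26}.

\subsection{Our contributions}

We show that these problems can be solved in DAGs without shadow removal. Our algorithms discover the shadow one node at a time. Each guess either deletes a node or raises a flow lower bound on the size of the solution.

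Our main result answers the second question affirmatively. A second algorithm solves \mc{} and \omc{} in DAGs in linear time for fixed $k$ and $p$, which settles the third question for DAGs. We also answer the first question: under the Unique Games Conjecture, the factor is $2$.

\subsection{Related work}

Lokshtanov and Ramanujan~\cite{LR12} proved that \omnc{} is fixed-parameter tractable in undirected graphs. For \opeb, a half-integrality theorem of Schrijver and Seymour~\cite{SS94} gives a $2$-approximation; see~\cite{CMM}.

Shadow removal was introduced by Marx and Razgon~\cite{MR14} and carried over to digraphs by Chitnis, Hajiaghayi and Marx~\cite{CHM13}. Chitnis et al.~\cite{CCHM15} reduced its overhead to $2^{O(k^2)}$, which is the source of the bound in~\cite{CMM}. Chu et al.~\cite{Chu26} recently reduced the overhead to $k^{O(k)}$ and obtained a $k^{O(k)}n^{O(1)}$-time algorithm for \textsc{Directed Multiway Cut}. A single-exponential algorithm for that problem is still open~\cite{Xiao26}. In undirected graphs, Anand et al.~\cite{ALLS26} perform shadow removal in near-linear time for fixed $k$.

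Kratsch, Pilipczuk, Pilipczuk and Wahlstr\"om~\cite{KPPW15} proved that \mc{} in DAGs is NP-hard for two pairs, W[1]-hard in $k$ alone, and fixed-parameter tractable in $k+p$. The bound in the arXiv version of their paper is $2^{O(p^2k+p2^{O(k)})}n^{O(1)}$. Its double exponential comes from shadow removal and shrinks with the later versions of that step. However, their recursion has depth up to $(p+1)k$, so even an overhead of $k^{O(k)}$ per level leaves a term $pk^2\log k$ in the exponent.

\subsection{Results}

\noindent\textbf{Directed acyclic graphs.}
Throughout, $n$ and $m$ denote the numbers of nodes and edges. Our main theorem is as follows.

\begin{theorem}\label{thm:main}
\omnc{} and \omec{} in DAGs can be solved deterministically in time $O(4^kk^2(n+m))$.
\end{theorem}

The reduction from \textsc{Vertex Cover} in~\cite{CMM} preserves $k$. Hence time $2^{o(k)}n^{O(1)}$ would contradict the Exponential-Time Hypothesis~\cite{IPZ01}. Our bound also holds when parity is replaced by labels from any group, for \mc{} with two pairs in DAGs, and for \textsc{Directed Multiway Cut} when every cycle contains a terminal (Corollary~\ref{cor:apps}).

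\medskip\noindent\textbf{Remark 1.}
Any part of a solution can be pushed towards the start of the paths that it blocks, or towards their end. In general the two moves undo each other, so they cannot both be used. Our algorithm finds the first node $v$, in topological order, at which two paths of different parity meet. It pushes the part of the solution before $v$ backwards and the remaining part forwards. The two parts are disjoint, so their lower bounds add up. Propagating labels up to a conflict is familiar from undirected problems (see, e.g.,~\cite{IYY18}). The new ingredient is this two-sided use of important separators~\cite{Marx06,CLL09}.

\begin{theorem}\label{thm:multicut}
The node and edge versions of \mc{} and \omc{} in DAGs with $p$ terminal pairs can be solved deterministically in time $(2pk)^{O(pk)}(n+m)$.
\end{theorem}

The parameter $p$ cannot be dropped. Given an instance of \mc, add for each $i$ a terminal $s_i'$, an edge $s_i's_i$ and the pair $(s_i',t_i)$. The result is an equivalent instance of \omc. By~\cite{KPPW15}, \omc{} in DAGs is thus W[1]-hard in $k$ alone.

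\medskip\noindent\textbf{Remark 2.}
The proof of Theorem~\ref{thm:multicut} takes three ideas from~\cite{KPPW15}: the potential function, the step that moves the sources to their closest minimum cut, and the grouping of nodes by what reaches them. We replace shadow removal by a flow argument. It produces $(2pk)^{O(1)}$ candidate nodes such that either the solution cuts one of them off from all sources, or the flow can be increased.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Problem & Earlier bound & This work\\
\midrule
\omnc, DAGs & $2^{O(k^2)}n^{O(1)}$ \cite{CMM} & $O(4^kk^2(n+m))$\\
\mc, DAGs, $p=2$ & $k^{O(k)}n^{O(1)}$ \cite{CHM13,Chu26} & $O(4^kk^2(n+m))$\\
\mc, DAGs & $2^{O(p^2k+p2^{O(k)})}n^{O(1)}$ \cite{KPPW15} & $(2pk)^{O(pk)}(n+m)$\\
\omc, DAGs & none known to us & $(2pk)^{O(pk)}(n+m)$\\
\opeb & $(6/5-\delta)$-hard \cite{CMM} & $(2-\delta)$-hard\\
\bottomrule
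\end{tabular}
\caption{Summary. The earlier bounds in the first and third rows predate the faster shadow removal of~\cite{Chu26}. The last row assumes the Unique Games Conjecture.}
\end{table}

\noindent\textbf{Undirected graphs.}
Our last result matches the known $2$-approximation.

\begin{theorem}\label{thm:hard}
Assume the Unique Games Conjecture and $\mathsf{P}\ne\mathsf{NP}$. For every $\delta>0$, neither \opeb{} nor \omec{} in undirected graphs has a polynomial-time $(2-\delta)$-approximation.
\end{theorem}

\noindent\textbf{Organization.}
Sections~\ref{sec:main}, \ref{sec:multicut} and~\ref{sec:hard} prove Theorems~\ref{thm:main}, \ref{thm:multicut} and~\ref{thm:hard}, and can be read independently. Section~\ref{sec:discussion} lists what remains open.

\subsection{Preliminaries}

Graphs may have parallel edges. We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$. The set of out-neighbors of nodes in $X$ is $N^+(X)$. Every DAG has a fixed topological order, to which the words \emph{before}, \emph{after} and \emph{first} refer. We often use that every walk in a DAG is a path. In the theorems we assume $k\ge1$.

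Some nodes of a digraph are \emph{protected} and may not be deleted. Terminals are always protected. For node sets $S$ and $A$, an $S\to A$ path may consist of a single node. An \emph{$S\to A$ separator} is a set of unprotected nodes that meets every $S\to A$ path; it may intersect $S\cup A$. Let $\lambda(S,A)$ be the minimum size of such a separator, or $\infty$ if there is none. For a node set $Y$, define
\[
F_S(Y)=\{v: Y\text{ meets every }S\to v\text{ path}\}.
\]
This set contains $Y$. The definition immediately gives:
\begin{equation}\label{eq:dom}
\text{if $M\subseteq F_S(M')$, then every path that starts in $S$ and meets $M$ also meets $M'$.}
\end{equation}
In that case we also have $F_S(M)\subseteq F_S(M')$.

The next two lemmas are standard facts about important separators~\cite{Marx06,CLL09,MR14,CHM13}. Appendix~\ref{app} proves them in the form stated here.

\begin{lemma}\label{lem:closest}
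If $\lambda=\lambda(S,A)$ is finite, then there is a minimum $S\to A$ separator $P$, called \emph{closest to $S$}, with the following properties.
\begin{enumerate}[(i)]
\item If $u\notin F_S(P)$, then $\lambda(S,P+u)>\lambda$.
\item If $b\in P$, then every $S\to(A+b)$ separator that avoids $b$ has more than $\lambda$ nodes.
\item For every $S\to A$ separator $M$ there is $M'\subseteq M\cup P$ with $|M'|\le|M|$ and $M\cup P\subseteq F_S(M')$.
\end{enumerate}
Given $\kappa\ge0$, in time $O((\kappa+1)(n+m))$ we can compute $P$ if $\lambda(S,A)\le\kappa$, and otherwise a set $S_0\subseteq S$ with $|S_0|\le\kappa+1$ and $\lambda(S_0,A)>\kappa$.
\end{lemma}

\begin{lemma}\label{lem:important}
Given $S$, $A$ and $k\ge0$, in time $O(4^k(k+1)(n+m))$ we can compute a family $\mathcal Y$ of $S\to A$ separators of size at most $k$ with the following properties.
\begin{enumerate}[(i)]
\item $\sum_{Y\in\mathcal Y}4^{-|Y|}\le2^{-\lambda(S,A)}$, and every node of every $Y\in\mathcal Y$ can reach $A$.
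\item For every $S\to A$ separator $M$ with $|M|\le k$, there is a set $M'$ of unprotected nodes such that $|M'|\le|M|$, $M\subseteq F_S(M')$, and $M'$ contains a member of $\mathcal Y$.
\end{enumerate}
\end{lemma}

\section{A single-exponential algorithm for \omnc{} in DAGs}\label{sec:main}

We use only one property of parity: two paths that disagree on arrival at a node still disagree after any common continuation. We therefore solve a more general problem. Suppose that every edge $e$ carries an injective map $\pi_e:\Sigma\to\Sigma$ on some set $\Sigma$, and let $\alpha,\omega\in\Sigma$. The \emph{value} of a path that starts at $s$ and has edges $e_1,\dots,e_\ell$ is $\pi_{e_\ell}(\cdots\pi_{e_1}(\alpha)\cdots)$. An $s\to t$ path is \emph{bad} if its value is not $\omega$.

\problem{\lpb}{A DAG $G$ with protected nodes, among them distinct nodes $s$ and $t$; maps $\pi_e$ and elements $\alpha,\omega$ as above; an integer $k$.}{Find a set of at most $k$ unprotected nodes that meets every bad path, if there is one.}

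A \emph{solution} is any set of unprotected nodes that meets every bad path. We count evaluating a map and comparing two elements of $\Sigma$ as single steps.

\begin{theorem}\label{thm:lpb}
\lpb{} can be solved in time $O(4^kk^2(n+m))$.
\end{theorem}

In this section we write $F$ for $F_{\{s\}}$. Symmetrically, $R(Y)$ is the set of nodes $v$ such that $Y$ meets every $v\to t$ path.

\subsection{Conflicts}

Let $A$ be a set of nodes. A node $v$ is an \emph{$A$-conflict} if some $v\to t$ path avoids $A$ and one of the following holds:
\begin{itemize}
\item two $s\to v$ paths that avoid $A$ have different values; or
\item $v=t$ and some bad path avoids $A$.
\end{itemize}
If there is no $A$-conflict, then $A$ meets every bad path.

\begin{lemma}\label{lem:mono}
If $A\subseteq F(P)$, then every $P$-conflict is an $A$-conflict.
\end{lemma}
\begin{proof}
The paths that witness a $P$-conflict are parts of $s\to t$ paths that avoid $P$. By~\eqref{eq:dom}, these paths avoid $A$.
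\end{proof}

The next lemma is our branching rule.

\begin{lemma}\label{lem:tri}
Given a set $P$ of unprotected nodes, in time $O(n+m)$ we can decide whether there is a $P$-conflict. If there is one, we can find the first $P$-conflict $v$ and in-neighbors $u,u'\notin F(P)$ of $v$, possibly equal, such that every solution $M$ with $P\subseteq F(M)$ satisfies
\[
u\in F(M),\qquad u'\in F(M),\qquad\text{or}\qquad v\in R(M).
\]
\end{lemma}
\begin{proof}
Let $H$ be the subgraph induced by the nodes that lie on $s\to t$ paths avoiding $P$. All $P$-conflicts lie in $H$. For $w\in V(H)$, every $s\to w$ path that avoids $P$ lies in $H$.

If $H$ is nonempty, set $\ell(s)=\alpha$ and scan its other nodes in order. At a node $w$, compute $\pi_e(\ell(x))$ for every edge $e=xw$ of $H$. If these elements coincide, and equal $\omega$ in case $w=t$, let $\ell(w)$ be the common element. Otherwise stop and set $v=w$. By induction, whenever $\ell(w)$ is defined, all $s\to w$ paths in $H$ have value $\ell(w)$. Hence the scan stops exactly at the first $P$-conflict, if there is one.

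If $v\ne t$, choose edges $e=uv$ and $e'=u'v$ of $H$ with $\pi_e(\ell(u))\ne\pi_{e'}(\ell(u'))$. If $v=t$, choose an edge $e=ut$ of $H$ with $\pi_e(\ell(u))\ne\omega$, and let $u'=u$. Since $u$ and $u'$ lie in $H$, they are not in $F(P)$.

Let $M$ be a solution with $P\subseteq F(M)$, and suppose that all three alternatives fail. Then there are an $s\to u$ path, an $s\to u'$ path and a $v\to t$ path that avoid $M$. By~\eqref{eq:dom} the first two avoid $P$, so their values are $\ell(u)$ and $\ell(u')$.

If $v=t$, the first path followed by $e$ is bad and avoids $M$. If $v\ne t$, extend the first two paths by $e$ and $e'$ respectively, and then by the third path. Their values differ at $v$, and by injectivity they differ at $t$. So one of them is bad and avoids $M$. In both cases $M$ is not a solution, a contradiction.
\end{proof}

\subsection{The branching algorithm}

Algorithm~\ref{alg:sweep} maintains a set $A$ of nodes that the solution is required to cut off from $s$. In line~\ref{ln:list} it applies Lemma~\ref{lem:important} to the reverse of $G$, with source $t$, target $v$ and budget $\mu$. The members of $\mathcal Y$ are thus $v\to t$ separators in $G$ whose nodes are reachable from $v$, and part~(ii) of that lemma holds with $R$ in place of $F_S$.

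\begin{algorithm}[ht]
\caption{$\mathtt{Sweep}(G,A,k)$}\label{alg:sweep}
\begin{algorithmic}[1]
\If{$\lambda(s,A)>k$} \Return failure \label{ln:fail}\EndIf
\State $P\gets$ the minimum $s\to A$ separator closest to $s$, and $\mu\gets k-|P|$
\If{there is no $P$-conflict} \Return $P$ \label{ln:done}\EndIf
\State compute $v,u,u'$ by Lemma~\ref{lem:tri}
\For{$x\in\{u,u'\}$} \label{ln:back}
  \If{$\mathtt{Sweep}(G,P+x,k)$ returns a set $N$} \Return $N$ \EndIf
\EndFor
\State $\mathcal Y\gets$ the family of $v\to t$ separators of size at most $\mu$ from Lemma~\ref{lem:important} \label{ln:list}
\For{$Y\in\mathcal Y$}
  \If{$\mathtt{Sweep}(G\setminus Y,P,k-|Y|)$ returns a set $N$} \Return $N\cup Y$ \EndIf
\EndFor
\State \Return failure
\end{algorithmic}
\end{algorithm}

The \emph{slack} of a call is $k-\lambda(s,A)$. A call is \emph{orderly} if every $A$-conflict of $G$ comes after every node of $A$. The initial call $\mathtt{Sweep}(G,\emptyset,k)$ is orderly and has slack $k$.

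\begin{lemma}\label{lem:progress}
Consider an orderly call with slack $\mu$ that reaches line~\ref{ln:back}.
\begin{enumerate}[(i)]
\item Every node of $P$ comes before $v$, and every recursive call is orderly.
\item The calls for $u$ and $u'$ have slack at most $\mu-1$.
\item The call for $Y\in\mathcal Y$ has slack $\mu-|Y|$. Moreover, $Y\neq\emptyset$ and $\sum_{Y\in\mathcal Y}4^{-|Y|}\le1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $A\subseteq F(P)$. By Lemma~\ref{lem:mono}, $v$ is an $A$-conflict, so it comes after all nodes of $A$. Every node of the minimum separator $P$ can reach $A$, and hence comes before $v$. So do $u$ and $u'$. Every conflict in a recursive call is a $P$-conflict of $G$, and therefore does not come before $v$.

(ii) This is Lemma~\ref{lem:closest}(i).

(iii) The nodes of $Y$ are reachable from $v$, so by (i) none of them lies on an $s\to P$ path. Deleting $Y$ therefore does not change $\lambda(s,P)$. This number is $|P|$, because every $s\to P$ separator is also an $s\to A$ separator. The remaining statements follow from $\lambda(v,t)\ge1$ and Lemma~\ref{lem:important}(i).
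\end{proof}

\begin{lemma}\label{lem:correct}
Any set returned by an orderly call $\mathtt{Sweep}(G,A,k)$ is a solution of size at most $k$. If there is a solution $M$ with $|M|\le k$ and $A\subseteq F(M)$, then the call returns a set.
\end{lemma}
\begin{proof}
We use induction on the slack, which is justified by Lemma~\ref{lem:progress}. The first statement is immediate from the algorithm.

For the second, $M$ is an $s\to A$ separator, so the call passes line~\ref{ln:fail}. Replace $M$ by the set given by Lemma~\ref{lem:closest}(iii). By~\eqref{eq:dom} it is still a solution of size at most $k$, and now $P\subseteq F(M)$. We may assume that the call does not return in line~\ref{ln:done}. If $u$ or $u'$ lies in $F(M)$, then the corresponding recursive call succeeds by induction.

Otherwise $v\in R(M)$ by Lemma~\ref{lem:tri}. Let $M_1$ be the set of nodes of $M$ before $v$, and let $M_2=M\setminus M_1$. All nodes of $P$ come before $v$, so $M_1$ is an $s\to P$ separator and $|M_1|\ge|P|$. Hence $M_2$ is a $v\to t$ separator of size at most $\mu$.

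Lemma~\ref{lem:important}(ii) gives a set $M_2'$ of unprotected nodes with $|M_2'|\le|M_2|$ and $M_2\subseteq R(M_2')$ that contains some $Y\in\mathcal Y$. Every $s\to t$ path that meets $M_2$ also meets $M_2'$. Thus $M_1\cup M_2'$ is a solution of size at most $k$. It still separates $s$ from $P$, since it contains $M_1$. Consequently $(M_1\cup M_2')\setminus Y$ satisfies the hypothesis of the lemma for $\mathtt{Sweep}(G\setminus Y,P,k-|Y|)$, and this call succeeds by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lpb}]
By Lemma~\ref{lem:correct}, the call $\mathtt{Sweep}(G,\emptyset,k)$ solves the problem. Measure time in units of $c(k+1)(n+m)$ for a sufficiently large constant $c$. A call with slack $\mu\ge0$ makes at most $4^\mu+2$ recursive calls. By Lemmas~\ref{lem:closest}, \ref{lem:important} and~\ref{lem:tri}, its own work is at most $4^\mu$ units. Here we include setting up the recursive calls and executing those with negative slack.

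We claim that its total time is at most $(\mu+1)4^\mu$ units. By induction and Lemma~\ref{lem:progress}, this time is at most
\[
4^\mu+2\mu4^{\mu-1}+\sum_{Y\in\mathcal Y}\mu4^{\mu-|Y|}
\le4^\mu+\tfrac12\mu4^\mu+\tfrac12\mu4^\mu=(\mu+1)4^\mu.
\]
Taking $\mu=k$ proves the theorem.
\end{proof}

\subsection{Consequences}

Theorem~\ref{thm:main} is the case $\Gamma=\mathbb Z_2$ of part~(i) below, with every edge labeled $1$ and $\omega=0$.

\begin{corollary}\label{cor:apps}
The node and edge versions of the following problems can be solved in time $O(4^kk^2(n+m))$, where group operations count as single steps.
\begin{enumerate}[(i)]
\item Given a DAG with terminals $T$, edge labels from a group $\Gamma$, and $\omega\in\Gamma$, block every $T\to T$ path with at least one edge whose product of labels is not $\omega$.
\item \mc{} with two terminal pairs in DAGs.
\item \textsc{Directed Multiway Cut}, that is, blocking all paths between distinct terminals, in digraphs $G$ for which $G\setminus T$ is acyclic.
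\end{enumerate}
\end{corollary}
\begin{proof}
In each case we add protected nodes $s$ and $t$. We let $\Sigma$ be a group and $\alpha$ its identity, and we let each edge act by right multiplication with its label.

For (i), add an edge $sy$ for every edge $xy$ with $x\in T$, with the same label. Add an edge $xt$ labeled by the identity for every $x\in T$.

For (ii), use $\mathbb Z_2$ and $\omega=0$. Add the edges $ss_1$, $ss_2$, $t_1t$ and $t_2t$. Give label $1$ to $ss_2$ and $t_1t$, and label $0$ to all other edges.

For (iii), let $T=\{x_1,\dots,x_r\}$, and use $\mathbb Z$ and $\omega=0$. Start with all labels $0$. Whenever $x_i$ is the tail of an edge, replace it by $s$ and add $i$ to the label. Whenever it is the head, replace it by $t$ and subtract $i$.

In each case a set meets all bad paths exactly when it solves the original instance. For the edge versions, first subdivide every edge by a new node and protect all original nodes. The first half of an edge keeps its label, and the second half gets the identity.
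\end{proof}

\section{\mc{} and \omc{} in DAGs}\label{sec:multicut}

With more terminal pairs, a node that is reached in two different states need not be cut off from all sinks. So Lemma~\ref{lem:tri} has no direct analogue, and we keep track of the states explicitly.

Let $\Sigma$ be a set of $q\ge2$ states, and let every edge $e$ of $G$ carry a permutation $\pi_e$ of $\Sigma$. The \emph{cover} $\widetilde G$ has node set $V(G)\times\Sigma$. It has an edge from $(u,\sigma)$ to $(v,\pi_e(\sigma))$ for every edge $e=uv$ and every $\sigma\in\Sigma$. For parity, this is the bipartite graph used in~\cite{CMM}. We call $x=(v,\sigma)$ a \emph{copy} of $v$ and write $\bar x=v$. For a set $X$ of copies, let $\bar X=\{\bar x:x\in X\}$. For a set $M$ of nodes, let $\widetilde M=M\times\Sigma$. A copy is protected if its node is.

\problem{\cpb}{A DAG $G$ with protected nodes and permutations $\pi_e$; sets $S$ and $T$ of copies, called sources and sinks; an integer $k$.}{Find a set $M$ of at most $k$ unprotected nodes such that $\widetilde M$ meets every $S\to T$ path in $\widetilde G$, if there is one. We call such a set a solution.}

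\begin{theorem}\label{thm:cpb}
\cpb{} can be solved in time $(qk)^{O(qk)}(n+m)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:multicut}]
Let $\Sigma=\{1,\dots,p\}\times\mathbb Z_2$, and let every edge flip the second coordinate. The sources are the copies $(s_i,(i,0))$. For \omc{} the sinks are the copies $(t_i,(i,1))$. For \mc{} we also include the copies $(t_i,(i,0))$. Now apply Theorem~\ref{thm:cpb}. The edge versions follow by subdivision, as in Corollary~\ref{cor:apps}.
\end{proof}

The same construction with $\mathbb Z_d$ in place of $\mathbb Z_2$ lets each pair forbid its own set of path lengths modulo $d$.

\subsection{Reduction to one round}

For an instance $I$, let $\lambda(I)$ be $\lambda(S,T)$ computed in $\widetilde G$. If $\lambda(I)=0$, the empty set is a solution. If $\lambda(I)>qk$, there is no solution. The next lemma handles the remaining case.

\begin{lemma}\label{lem:round}
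Let $1\le\lambda(I)\le qk$. In time $4^k(qk)^{O(1)}(n+m)$ we can compute a list of pairs $(Y,I')$, where $Y$ is a set of at most $k$ unprotected nodes and $I'$ is an instance on $G\setminus Y$ with budget $k-|Y|$, such that:
\begin{enumerate}[(a)]
\item if $M'$ solves $I'$, then $M'\cup Y$ solves $I$;
\item $\lambda(I')\ge\lambda(I)-q|Y|$, and the inequality is strict if $Y=\emptyset$;
\item the sum of $4^{-|Y|}$ over the list is at most $4q(qk)^3$;
\item if $I$ has a solution, then some $I'$ in the list has a solution.
\end{enumerate}
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:cpb}]
Apply Lemma~\ref{lem:round} recursively. This is correct by (a) and (d). To bound the time, use the potential $\varphi(I)=(q+1)k-\lambda(I)$. If the lemma is applied to $I$, then $\varphi(I)\ge k\ge1$. By (b), each pair in the list satisfies
\[
\varphi(I')\le\varphi(I)-\max\{1,|Y|\},
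\]
and the right-hand side is nonnegative.

Let $W=4q(qk)^3$, where $k$ is the initial budget. We show by induction on $d\ge0$ that an instance of potential at most $d$ causes at most $(8W)^d$ calls. This holds if there is no recursion, in particular if $d=0$. Otherwise we use (c) and the inequality $(8W)^{-\max\{1,|Y|\}}\le4^{-|Y|}/(2W)$ to bound the number of calls by
\[
1+(8W)^d\sum_{(Y,I')}\frac{4^{-|Y|}}{2W}\le1+\frac{(8W)^d}{2}\le(8W)^d.
\]
The initial potential is at most $(q+1)k$, which gives the stated time.
\end{proof}

\subsection{Description of a round}

Write $\lambda=\lambda(I)$. Let $K$ be the set of copies reachable from $S$ in $\widetilde G$. The \emph{level} of a node is the number of its copies in $K$. The level of a copy is that of its node. Since the maps $\pi_e$ are permutations, levels never decrease along an edge.

A set of copies is a \emph{front} if it meets every $S\to T$ path. If $S'$ is a front, then so is any set that meets every $S'\to T$ path. We advance fronts by means of the following fact:
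\begin{equation}\label{eq:advance}
\text{if $Z\cap T=\emptyset$, then $(S'\cup N^+(Z))\setminus Z$ meets every path from $S'\cup Z$ to $T$.}
\end{equation}
Indeed, it contains the first copy on such a path that is not in $Z$.

Let $I\langle S'\rangle$ be the instance $I$ with its sources replaced by $S'$. Let $I\langle S',b\rangle$ be obtained from $I\langle S'\rangle$ by making the copy $b$ a sink and protecting the node $\bar b$.

Algorithm~\ref{alg:round} computes the list. The instruction ``output $J$'' adds the pair $(\emptyset,J)$. The instruction $\mathtt{Cut}(B,v)$ applies Lemma~\ref{lem:important} in $G$, with sources $\bar B$, target $v$ and budget $k$. For each $Y$ in the resulting family it adds the pair $(Y,I')$, where $I'$ arises from $I\langle B\rangle$ by deleting $Y$ and lowering the budget by $|Y|$.

\begin{algorithm}[ht]
\caption{$\mathtt{Round}(I)$}\label{alg:round}
\begin{algorithmic}[1]
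\For{$j=1,\dots,q$}
  \State $Z_1\gets$ the copies in $K$ of level less than $j$
  \If{$Z_1\cap T\ne\emptyset$} continue with the next $j$ \EndIf
  \State $S_1\gets(S\cup N^+(Z_1))\setminus Z_1$
  \If{$\lambda(S_1,T)>\lambda$} output $I\langle S_1\rangle$ and continue with the next $j$ \label{ln:out1}\EndIf
  \State $B\gets$ the minimum $S_1\to T$ separator closest to $S_1$
  \State output $I\langle S_1,b\rangle$ for every $b\in B$ \label{ln:out2}
  \State let $a_1,\dots,a_h$ be the nodes of level $j$ in $\bar B$, in topological order
  \For{$i=1,\dots,h$}
    \State $L\gets$ the nodes of level $j$ reachable in $G$ from $\{a_1,\dots,a_i\}$ and from no other node of $\bar B$
    \State $Z_2\gets K\cap\widetilde L$
    \If{$Z_2\cap T\ne\emptyset$} run $\mathtt{Cut}(B,\bar x)$ for one $x\in Z_2\cap T$ and continue with the next $i$ \label{ln:cut1}\EndIf
    \State $S_2\gets(B\cup N^+(Z_2))\setminus Z_2$
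    \If{$\lambda(S_2,T)>\lambda$} $\mathcal J\gets\{I\langle S_2\rangle\}$
    \Else
      \State $B_2\gets$ the minimum $S_2\to T$ separator closest to $S_2$
      \State $\mathcal J\gets\{I\langle S_2,b\rangle:b\in B_2\}$
    \EndIf
    \For{$J\in\mathcal J$}
      \State find $S_3\subseteq S_2$ with $|S_3|\le\lambda+1$ that has no separator of size $\le\lambda$ from the sinks in $J$ \label{ln:S3}
      \State output $J$ with its sources replaced by $B\cup S_3$ \label{ln:out3}
      \State for every $x\in S_3\setminus B$, choose an in-neighbor $y_x\in Z_2$ of $x$ and run $\mathtt{Cut}(B,\bar y_x)$ \label{ln:cut2}
    \EndFor
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

The loops over $j$ and $i$ guess a region $L$ that contains a node of a solution and in which all states behave alike. Claim~\ref{cl:uniform} below makes this precise.

\begin{proof}[Proof of Lemma~\ref{lem:round}, parts (a)--(c)]
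By~\eqref{eq:advance}, the sets $S_1$, $B$ and $S_2$ are fronts. Every instance in the list arises from $I$ by replacing the sources with a front, possibly adding a sink and a protected node, and possibly deleting $Y$. This proves (a). It also shows that adding $\widetilde Y$ to a separator of $I'$ gives a separator of $I$. Hence $\lambda(I')\ge\lambda-q|Y|$.

Since $S_1$ and $S_2$ are fronts, the separators $B$ and $B_2$ have size exactly $\lambda$ whenever they are defined. By the tests in the algorithm and Lemma~\ref{lem:closest}(ii), the instances in lines~\ref{ln:out1} and~\ref{ln:out2} and those in $\mathcal J$ have no separator of size at most $\lambda$. Thus Lemma~\ref{lem:closest} provides the set $S_3$ in line~\ref{ln:S3}, and the instance in line~\ref{ln:out3} has no such separator either. The procedure $\mathtt{Cut}(B,v)$ is run only for $v\in L$. Such a node is reachable from $\bar B$, so all sets $Y$ that it produces are nonempty. This proves (b).

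Each output and each run of $\mathtt{Cut}$ contributes at most $1$ to the sum in (c). Since $h\le\lambda$ and $|\mathcal J|\le\lambda$, there are at most $q(\lambda+\lambda^2(\lambda+2))\le4q\lambda^3$ of them. This proves (c). The time bound follows from Lemmas~\ref{lem:closest} and~\ref{lem:important}, because $\widetilde G$ has size $q(n+m)$.
\end{proof}

\subsection{A round preserves a solution}

It remains to prove part (d). Let $M$ be a solution of $I$ of minimum size. It is nonempty because $\lambda\ge1$. By minimality, each of its nodes has level at least $1$. Let $j$ be the smallest level of a node of $M$, and let $g$ be the first node of $M$ of level $j$. We follow the iteration of Algorithm~\ref{alg:round} for this $j$.

Call a copy $x$ \emph{reached} if some $S\to x$ path avoids $\widetilde M$. Call it \emph{open} if some $x\to T$ path avoids $\widetilde M$. We record three facts.
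\begin{enumerate}[(O1)]
\item $M$ solves $I\langle S'\rangle$ if and only if no copy in $S'$ is open.
\item A reached copy is not in $T$, and none of its out-neighbors is open.
\item If $b$ is open and no copy in $S'$ is open, then $M$ solves $I\langle S',b\rangle$.
\end{enumerate}
The first is the definition of a solution, and the second holds because $M$ solves $I$. For the third, note that $\bar b\notin M$, and that a copy with a path to $b$ avoiding $\widetilde M$ is itself open.

\begin{claim}\label{cl:early}
If a node $v$ has level less than $j$, or has level $j$ and comes before $g$, then all copies of $v$ in $K$ are reached.
\end{claim}
\begin{proof}
Every node that can reach $v$ also has level less than $j$, or has level $j$ and comes before $g$. By the choice of $j$ and $g$, no such node is in $M$.
\end{proof}

In particular, all copies in $Z_1$ are reached. By (O1) and (O2), $Z_1\cap T=\emptyset$ and no copy in $S_1$ is open. If line~\ref{ln:out1} outputs an instance, then $M$ solves it. If some $b\in B$ is open, then by (O3) $M$ solves an instance from line~\ref{ln:out2}. So we may assume that $B$ is defined and contains no open copy. Then $M$ solves $I\langle B\rangle$. All copies in $B$ are reachable from $S_1\subseteq K\setminus Z_1$. Hence they lie in $K$ and have level at least $j$.

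The set $M-g$ does not solve $I$. As $B$ is a front, it does not solve $I\langle B\rangle$ either. So there is a $B\to T$ path $\Pi$ that meets $\widetilde M$ in copies of $g$ only. Since $M$ solves $I\langle B\rangle$ and $G$ is acyclic, $\Pi$ contains exactly one such copy $\tilde g$. We have $\tilde g\in K$, because $B\subseteq K$.

Thus $g$ is reachable from $\bar B$. Every node of $\bar B$ that reaches $g$ has level exactly $j$ and does not come after $g$. Let $i\ge1$ be the number of nodes among $a_1,\dots,a_h$ that do not come after $g$. We follow the iteration for this $i$, in which
\[
g\in L\qquad\text{and}\qquad\tilde g\in Z_2.
\]

Call a node $v\in L$ \emph{hidden} if $M$ meets every $\bar B\to v$ path in $G$.

\begin{claim}\label{cl:uniform}
If $v\in L$ is not hidden, then all copies of $v$ in $K$ are reached.
\end{claim}
\begin{proof}
Take a $\bar B\to v$ path that avoids $M$. By the definition of $L$, it starts at a node $a\in\{a_1,\dots,a_i\}$. Since $a\notin M$, we have $a\ne g$, so $a$ comes before $g$. By Claim~\ref{cl:early}, $a$ has $j$ reached copies. Lifting the path from each of them gives $j$ distinct reached copies of $v$. Since $v$ has level $j$, these are all its copies in $K$.
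\end{proof}

\begin{claim}\label{cl:hidden}
If $v$ is hidden, then $\mathtt{Cut}(B,v)$ produces an instance that has a solution.
\end{claim}
\begin{proof}
The set $M$ is a $\bar B\to v$ separator in $G$. Lemma~\ref{lem:important}(ii) gives a set $M'$ of at most $k$ unprotected nodes with $M\subseteq F_{\bar B}(M')$ that contains a member $Y$ of the family. Every $B\to T$ path projects to a path of $G$ that starts in $\bar B$ and meets $M$. By~\eqref{eq:dom}, the projection meets $M'$. So $M'$ solves $I\langle B\rangle$, and $M'\setminus Y$ solves the instance produced for $Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}(d)]
Suppose that $Z_2\cap T\ne\emptyset$. By (O2), the copy $x$ chosen in line~\ref{ln:cut1} is not reached. Then $\bar x$ is hidden by Claim~\ref{cl:uniform}, and Claim~\ref{cl:hidden} applies.

Now suppose that $Z_2\cap T=\emptyset$. The part of $\Pi$ that starts at $\tilde g$ is a $Z_2\to T$ path, so it meets $S_2$ by~\eqref{eq:advance}. It does so strictly after $\tilde g$, because $S_2\cap Z_2=\emptyset$. All copies on $\Pi$ after $\tilde g$ are open. We have therefore found an $S_2\to T$ path that consists of open copies. If $B_2$ is defined, it meets this path. Hence $\mathcal J$ contains an instance $J$ that is either $I\langle S_2\rangle$, or $I\langle S_2,b\rangle$ with $b$ open.

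Consider the iteration for this $J$. If one of the nodes $\bar y_x$ in line~\ref{ln:cut2} is hidden, then Claim~\ref{cl:hidden} applies. Otherwise every $y_x$ is reached, by Claim~\ref{cl:uniform}. By (O2), no copy in $S_3\setminus B$ is then open. No copy in $B$ is open either. By (O1) or (O3), $M$ solves the instance output in line~\ref{ln:out3}.
\end{proof}

\section{\opeb{} in undirected graphs}\label{sec:hard}

We show that any factor below $2$ would let us peel a large bipartite piece off a nearly bipartite graph at small cost. Repeating this, in the manner of Trevisan's algorithm for \textsc{Max-Cut}~\cite{Tre12}, would contradict the following theorem.

\begin{theorem}[\cite{KKMO07,MOO10}]\label{thm:kkmo}
Assume the Unique Games Conjecture. For every sufficiently small $\varepsilon>0$, it is NP-hard to distinguish between the following two cases for a loopless multigraph with $m$ edges: some bipartition leaves at most $\varepsilon m$ edges uncut, or every bipartition leaves at least $\frac12\sqrt\varepsilon\,m$ edges uncut.
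\end{theorem}

The cited result allows edge weights and any constant below $2/\pi$ in place of $1/2$. Rounding the weights gives the form above.

It suffices to prove Theorem~\ref{thm:hard} for \omec{} with positive rational edge weights that become polynomially bounded integers after scaling. Such weights can be simulated by parallel edges. To obtain two terminals from an unweighted instance with edge set $E$, add nodes $s$ and $t$ and join each of them to every old terminal by $|E|+1$ parallel edges. The odd $s$--$t$ paths are the odd paths between old terminals, extended by one edge at each end. A solution with more than $|E|$ edges can be replaced by $E$, and the new edges can be dropped from any other solution. So approximation factors are preserved. Replacing every edge by a path of length three then makes the graph simple.

Fix $\delta\in(0,1)$ and let $q=\lceil8/\delta\rceil$. Suppose that $\mathcal A$ is a polynomial-time $(2-\delta)$-approximation algorithm for the weighted problem. For a set $U$ of nodes of a multigraph $G$, let $\operatorname{vol}(U)$ be the sum of their degrees in $G$.

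\begin{lemma}\label{lem:peel}
Let $G$ be a loopless multigraph without isolated nodes that can be made bipartite by deleting at most $b$ edges, where $1\le b\le m$. Given $b$ and a nonempty set $U\subseteq V(G)$, in polynomial time we can find a set $C\subseteq U$ and a set $E'$ of at most $q^3b$ edges such that $C$ is a union of bipartite components of $G[U]\setminus E'$, and $\operatorname{vol}(C)\ge\frac\delta8\operatorname{vol}(U)$.
\end{lemma}
\begin{proof}
Let $w=q^3b$. Replace every $v\in U$ by $q$ clones. Replace every edge $uv$ of $G[U]$ by the $q^2$ edges between the clones of $u$ and those of $v$, each of weight $1$. Attach a separate terminal to each clone of $v$ by a pendant edge of weight
\[
\frac{w\deg_G(v)}{q\operatorname{vol}(U)}.
\]
The pendant edges have total weight $w$.

Take a bipartition of $U$ that leaves at most $b$ edges of $G[U]$ uncut. Delete the edges that replace these, and delete the pendant edges on the side of smaller volume. No odd path between terminals remains. The optimum is therefore at most $q^2b+w/2$. So $\mathcal A$ returns a solution $D$ of weight at most
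\[
(2-\delta)\Bigl(\frac1q+\frac12\Bigr)w
\le\Bigl(1-\frac\delta2+\frac2q\Bigr)w
\le\Bigl(1-\frac\delta4\Bigr)w.
\]

Let $E'$ consist of the edges of $G[U]$ for which some replacing edge lies in $D$. Then $|E'|\le w$. Let $X$ consist of the nodes of $U$ for which at least two clones keep their pendant edges. The pendant edges outside $D$ weigh at least $\delta w/4$. Those among them at nodes outside $X$ weigh at most $w/q\le\delta w/8$. Hence $\operatorname{vol}(X)\ge\frac\delta8\operatorname{vol}(U)$.

We claim that $G[U]\setminus E'$ has no odd walk with both ends in $X$. Otherwise take a shortest one. No node occurs on it at two positions of equal parity, since the part between them could be removed. So every node occurs at most twice. Assign distinct clones to the occurrences of each node, and for nodes in $X$ use clones that keep their pendant edges. This gives an odd path between two clones that avoids $D$. Adding their pendant edges gives an odd path between two terminals that avoids $D$, a contradiction.

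By the claim, every component of $G[U]\setminus E'$ that meets $X$ is bipartite. Let $C$ be the union of these components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $G$ be an instance from Theorem~\ref{thm:kkmo}, with isolated nodes removed. We may assume that $G$ is not bipartite. Suppose that some bipartition leaves at most $b=\lfloor\varepsilon m\rfloor$ edges uncut. Then $b\ge1$.

Start with $U=V(G)$. Apply Lemma~\ref{lem:peel}, color $C$ properly with two colors in $G[C]\setminus E'$, and remove $C$ from $U$. Do this $r=\lceil(8/\delta)\ln(1/\varepsilon)\rceil$ times, or until $U$ is empty. At the end
\[
\operatorname{vol}(U)\le(1-\delta/8)^r\cdot2m\le2\varepsilon m,
\]
so $G[U]$ has at most $\varepsilon m$ edges. Color $U$ arbitrarily.

An uncut edge either lies in the final graph $G[U]$, or belongs to the set $E'$ of the first round that removed one of its ends. Hence at most $(rq^3+1)\varepsilon m$ edges are uncut. For fixed $\delta$ this is $O(\varepsilon\log(1/\varepsilon))\cdot m$, which is less than $\frac12\sqrt\varepsilon\,m$ when $\varepsilon$ is small enough.

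In the other case of Theorem~\ref{thm:kkmo}, no such coloring exists. Running the procedure and checking its output thus distinguishes the two cases in polynomial time. Under the Unique Games Conjecture, this implies $\mathsf P=\mathsf{NP}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have solved \omnc{} in DAGs in single-exponential and linear time, and \mc{} and \omc{} in DAGs in linear time for fixed $k$ and $p$. Three problems are not settled by our methods.

First, we do not know whether \mc{} in DAGs is single-exponential in $k$ for every fixed $p$. Corollary~\ref{cor:apps} gives this for $p=2$. For larger $p$, Algorithm~\ref{alg:round} makes $(qk)^{O(1)}$ guesses for each unit of progress, and we have not been able to amortize them.

Second, our results do not give a single-exponential algorithm for \textsc{Directed Multiway Cut} in general digraphs. In the presence of cycles, one deleted node can lie both before and after a conflict. The two lower bounds in Lemma~\ref{lem:correct} then no longer add up.

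Third, our exchange arguments preserve the number of deleted nodes but not their weight. It would be interesting to know whether a minimum-weight odd multiway cut of size at most $k$ in a DAG can be found in fixed-parameter time.

\appendix
\section{Proofs of the separator lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:closest}]
Write $F=F_S$. For a node set $U$, let $\partial U$ consist of the nodes of $U$ that lie in $S$ or have an in-neighbor outside $U$. Then $U\subseteq F(\partial U)$ and $\partial F(Y)\subseteq Y$ for all $U$ and $Y$. Checking one node at a time shows that $\partial(U\cup U')$ and $\partial(U\cap U')$ are contained in $\partial U\cup\partial U'$, and that
\[
|\partial(U\cup U')|+|\partial(U\cap U')|\le|\partial U|+|\partial U'|.
\]

Call $U$ \emph{admissible} if $A\subseteq U$ and $\partial U$ contains no protected node. Admissible sets are closed under union and intersection, and the minimum of $|\partial U|$ over them is $\lambda$. By the inequality, the union $U^*$ of all minimizers is a minimizer. Let $P=\partial U^*$. For every minimum separator $Y$, the set $F(Y)$ is a minimizer, so $F(Y)\subseteq U^*$. In particular, $F(P)=U^*$.

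(i) If $Y$ is an $S\to(P+u)$ separator, then $A\subseteq F(P)\subseteq F(Y)$ and $u\in F(Y)\setminus U^*$. So $Y$ is an $S\to A$ separator that is not minimum.

(ii) Suppose that $Y$ is an $S\to(A+b)$ separator of size at most $\lambda$. Then $b\in F(Y)\subseteq U^*$. Since $b\in\partial U^*$, we get $b\in\partial F(Y)\subseteq Y$.

(iii) Let $M'=\partial(F(M)\cup U^*)$. Then $M'\subseteq M\cup P\subseteq F(M')$. The set $F(M)\cap U^*$ is admissible, so
\[
|M'|\le|M|+\lambda-|\partial(F(M)\cap U^*)|\le|M|.
\]

For the algorithm, use the usual flow network with capacity $1$ on unprotected nodes and infinite capacity elsewhere. Augment by one unit at a time, at most $\kappa+1$ times. If all augmentations succeed, let $S_0$ be the set of nodes of $S$ at which flow enters the graph. Otherwise the part of the residual network reachable from the source determines the minimum cut with the smallest source side, and this cut is $P$.
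\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:important}]
Let $\lambda=\lambda(S,A)$. If $\lambda>k$, return the empty family. If $\lambda=0$, return $\{\emptyset\}$. Otherwise compute $P$ by Lemma~\ref{lem:closest}, choose $b\in P$, and return the union of two families:
\begin{enumerate}[(1)]
\item the family for the graph $G\setminus\{b\}$ with sources $S-b$, targets $P-b$ and budget $k-1$, with $b$ added to each member;
\item the family for $G$ with $b$ protected, sources $S$, targets $P$ and budget $k$.
\end{enumerate}

Every $S\to P$ separator is an $S\to(A+b)$ separator. So the minimum separator size is at least $\lambda-1$ in the first call. By Lemma~\ref{lem:closest}(ii), it is at least $\lambda+1$ in the second. Thus $2k-\lambda$ decreases in both calls, and there are $O(4^k)$ calls in total. By induction,
\[
\sum_{Y\in\mathcal Y}4^{-|Y|}\le\tfrac14\,2^{-(\lambda-1)}+2^{-(\lambda+1)}=2^{-\lambda}.
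\]
Every node of $P$ can reach $A$, which gives the rest of (i).

For (ii), we may take $M'=M$ if $\lambda=0$. Otherwise Lemma~\ref{lem:closest}(iii) turns $M$ into an $S\to P$ separator $M_1$ with $|M_1|\le|M|$ and $M\subseteq F_S(M_1)$. If $b\in M_1$, apply induction to $M_1-b$ in the first call and add $b$ to the result. If $b\notin M_1$, apply induction to $M_1$ in the second call. In both cases we obtain a set $M'$ that contains a member of $\mathcal Y$ and satisfies $|M'|\le|M_1|$ and $M_1\subseteq F_S(M')$. By~\eqref{eq:dom}, $M\subseteq F_S(M')$.
\end{proof}

\end{document}
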